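\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the classification of\\ non-simple very special divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monnier classified the special linear systems on real curves that violate
Huisman's Clifford type inequality and are compounded of an involution.
We give a short proof of this classification. It consists of one count of
non-real points and one explicit map to the real plane.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Introduction}

By a real curve we mean a smooth projective geometrically integral curve $X$
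over $\RR$. Its closed points are the real points, of degree $1$, and the
non-real points, of degree $2$, which are the pairs of conjugate points of
$X(\CC)\setminus X(\RR)$. We write $g$ for the genus and $s$ for the number of
connected components of $X(\RR)$. Each component is a circle, and $X$ is an
$M$-curve when $s=g+1$. We put $a(X)=0$ if $X(\CC)\setminus X(\RR)$ is
disconnected, and $a(X)=1$ otherwise. The following congruence is due to Klein.

\begin{prop}[{see \cite[Prop. 3.1]{G-H}}]\label{klein}
If $a(X)=0$ then $s\equiv g+1 \pmod 2$.
\end{prop}

For a divisor $D$ on $X$, let $L(D)$ be its Riemann--Roch space over $\RR$ and
$\ell(D)$ the dimension of that space, so that $\dim|D|=\ell(D)-1$. The divisor
is special if $\ell(K-D)>0$, where $K$ is a canonical divisor. Let $\delta(D)$
count the components of $X(\RR)$ on which $D$ has odd degree. A rational function
changes sign an even number of times along a circle, so $\delta(D)$ depends only
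on the class of $D$. Huisman sharpened Clifford's inequality as follows.

\begin{thm}[{\cite[Th. 3.2]{Hu}}]\label{huisman}
If $s\geq g$, every effective special divisor $D$ satisfies
$\dim|D|\leq\frac12(\deg D-\delta(D))$.
\end{thm}

This can fail for smaller $s$. The exceptions were studied by Monnier
\cite{Mo1,Mo2,Mo3}.

\begin{defn}
An effective special divisor $D$ is very special if
$\dim|D|>\frac12(\deg D-\delta(D))$.
\end{defn}

Let $D$ be a divisor with $r=\dim|D|\geq1$ and base divisor $B$. The moving part
of $|D|$ maps $X$ onto a curve in $\PP^r_\RR$. Let $X'$ be the normalization of
this curve, $\varphi:X\to X'$ the induced morphism, $t$ its degree, and $D'$ a
hyperplane section on $X'$. Then $|D'|$ is base point free of dimension $r$, and
$$|D|=\varphi^*|D'|+B.$$
We call $D$ simple if $t=1$ and non-simple otherwise. This notation is kept
throughout, with $g'$ and $s'$ denoting the invariants of $X'$. Here is
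Monnier's classification.

\begin{thm}[{\cite[Th. 2.5 and Th. 4.1]{Mo2}}]\label{main}
Suppose that $D$ is very special and non-simple, of degree $d$ and dimension $r$.
\begin{description}
\item[(i)] The system $|D|$ has no base point, $\delta(D)=s$ and
$r=\frac12(d-s)+1$.
\end{description}
When $r>1$, the following also hold.
\begin{description}
\item[(ii)] The covering $\varphi$ has degree $2$.
\item[(iii)] The inverse image of each component of $X'(\RR)$ consists of two
components of $X(\RR)$. In particular $\varphi(X(\RR))=X'(\RR)$ and $s=2s'$.
\item[(iv)] The integer $r$ is odd, and $\delta(D')=s'$.
\item[(v)] The curve $X'$ is an $M$-curve, and $D'$ is non-special and base point
free.
\item[(vi)] Let $C'_1,\dots,C'_{s'}$ be the components of $X'(\RR)$. For any
points $R'_2,\dots,R'_r$ of $C'_1$, in particular for general ones, there are
points $P'_i\in C'_i$ such that
$$D'\sim P'_1+\dots+P'_{s'}+R'_2+\dots+R'_r,\qquad \dim|P'_1+\dots+P'_{s'}|=1.$$
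\item[(vii)] We have $a(X)=0$, and $g$ is odd.
\item[(viii)] The system $|\varphi^*(P'_1+\dots+P'_{s'})|$ is a very special
pencil.
\end{description}
\end{thm}

In \cite{Mo2}, statement (i) is obtained by induction on $r$. The others come
from repeated use of the fact that no net is very special
\cite[Th. 3.5]{Mo2}. That fact rests on two further inductive bounds, on Theorem
\ref{huisman}, on the genus formula for singular plane curves, and on a case
analysis of coverings. The sequel \cite{Mo3} quotes the classification, and we
know of no other proof.

The proof given here has two steps and uses none of these tools. In Section 2, a
single chain of inequalities gives (i), (ii) and the parity of $r$ together. It
also produces a pencil, from which the topology of $\varphi$ is read off. In
Section 3, we recognize an $M$-curve by writing down an injection of its non-real
points into $\RR^2$. Section 4 assembles the theorem. There is no induction and
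no general position argument. Besides Riemann--Roch and Proposition \ref{klein},
we need only elementary topology of surfaces. The theorem on nets becomes a
by-product (Theorem \ref{nets}).

Several ingredients have earlier sources. Lemma \ref{pencil} is essentially
\cite[Prop. 2.1, Cor. 2.2, Cor. 4.2]{Mo2}, and we reprove it. Monnier also
subtracts fibres over non-real points, once (i) and the theorem on nets are
available. Our observation is that doing this at the outset makes those two
results unnecessary. The map in Section 3 is a coordinate form of the classical
construction that assigns to a non-real point of the plane the real line through
it; its dual form appears in \cite{K}. Finally, Kummer and Sinn \cite{KS} deduce
from the theory of maximally writhed links of Mikhalkin and Orevkov \cite{MO}
that a curve is an $M$-curve if it has a $3$-dimensional linear system with at
most one non-real point in each member. This is close to Proposition
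\ref{mcurve}, whose proof does not depend on that work.

\subsection{Preliminaries}

For any divisor $D$ we set
$$m(D)=\tfrac12(\deg D-\delta(D)).$$
This integer depends only on the class of $D$, and a very special divisor
satisfies $\dim|D|>m(D)$. Two properties are clear from the definition.
\begin{itemize}
\item If $D$ is effective then $m(D)\geq0$, with equality exactly when $D$ is a
sum of real points lying on pairwise distinct components.
\item If $E$ is supported on non-real points then $m(D+E)=m(D)+\frac12\deg E$.
\end{itemize}
Consequently \emph{a member of $|D|$ contains at most $m(D)$ non-real points}.
We also use freely the inequality $\ell(D-E)\geq\ell(D)-\deg E$ for effective $E$.

\section{Non-simple systems}

We begin with the case $m=0$.

\begin{lem}\label{pencil}
Let $A$ be a divisor with $m(A)=0$ and $\ell(A)\geq2$. Then $|A|$ is a base point
free pencil, and each of its members is a sum of $s\geq1$ real points, one on
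each component of $X(\RR)$. The associated morphism $f:X\to\PP^1_\RR$ maps each
component bijectively onto $\PP^1(\RR)$, we have $f^{-1}(\PP^1(\RR))=X(\RR)$, and
$a(X)=0$.
\end{lem}

\begin{proof}
Each member of $|A|$ is a sum of real points on distinct components. Hence
$\ell(A-Q)=0$ for a non-real point $Q$, and so $\ell(A)=2$. Every real point lies
on some member, so $A$ has odd degree on every component. A base point would be
real, and the member through another point of its component would meet that
component twice. Thus there is no base point. The members of $|A|$ are the fibres
of $f$ over $\PP^1(\RR)$, which gives the assertions on $f$. Finally, $f$ maps
$X(\CC)\setminus X(\RR)$ onto the disconnected set
$\PP^1(\CC)\setminus\PP^1(\RR)$.
\end{proof}

The next statement is the first step of the proof. It does not require $D$ to be
special.

\begin{prop}\label{count}
Let $D$ be a non-simple divisor with $r=\dim|D|>m(D)$.
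\begin{description}
\item[(a)] The integer $r$ is odd, $m(D)=r-1$, $B=0$, $\delta(D)=s$ and $a(X)=0$.
If $r>1$ then $t=2$.
\item[(b)] The inverse image of each component of $X'(\RR)$ consists of $t$
components of $X(\RR)$, each mapped bijectively onto it. Moreover $\delta(D')=s'$
and $\deg D'=s'+r-1$.
\end{description}
\end{prop}

\begin{proof}
(a) Put $k=\lfloor r/2\rfloor$ and take a non-real point $Q'$ of $X'$. Since
$\ell(D'-kQ')\geq r+1-2k\geq1$, there is an effective divisor $A'\sim D'-kQ'$.
Then
$$D\sim k\,\varphi^*Q'+A,\qquad\text{where } A=\varphi^*A'+B\geq0 .$$
The divisor $\varphi^*Q'$ has degree $2t$ and contains no real point. Therefore
\begin{equation}\label{chain}
r-1\ \geq\ m(D)\ =\ tk+m(A)\ \geq\ 2k\ \geq\ r-1 .
\end{equation}
Equality holds throughout (\ref{chain}). So $r=2k+1$, $m(D)=r-1$, $m(A)=0$, and
$t=2$ unless $k=0$.

Now $\ell(A)\geq\ell(A')\geq r+1-2k=2$, and Lemma \ref{pencil} applies to $A$. It
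gives $a(X)=0$ and $\delta(D)=\delta(A)=s$. The base point free pencil $|A|$
contains the positive-dimensional system $\varphi^*|A'|+B$, so the two are equal.
Hence $B=0$ and $|A'|$ is a base point free pencil.

(b) The morphisms given by $|A|$ and $|A'|$ satisfy $f=f'\circ\varphi$. The
fibres of $f$ over real points are reduced and consist of real points, so the
same holds for the fibres of $\varphi$ over real points. On a component $C$ of
$X(\RR)$ the map $f$ is injective, hence so is $\varphi$. A continuous injection
of a circle into a circle is onto, so $\varphi$ maps $C$ bijectively onto a
component of $X'(\RR)$. This proves the first assertion. Since $A=\varphi^*A'$
consists of one real point on each component of $X(\RR)$, it follows that $A'$
consists of one real point on each component of $X'(\RR)$. We conclude with
$D'\sim A'+kQ'$.
\end{proof}

\section{Nets and $M$-curves}

Let $Y$ be the space of non-real points of $X$, that is, the quotient of
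$X(\CC)\setminus X(\RR)$ by conjugation. We need a standard fact about surfaces.
Only the case of $\RR^2$ enters the proof of Theorem \ref{main}.

\begin{lem}\label{planar}
If the complement of a finite set $\Sigma$ in $Y$ has a continuous injection into
$\RR^2$ (resp. $\PP^2(\RR)$), then $s=g+1$ (resp. $s\geq g$).
\end{lem}

\begin{proof}
The quotient of $X(\CC)$ by conjugation is a compact connected surface with
interior $Y$, with $s$ boundary circles and with Euler characteristic $1-g$.
Capping the circles with discs gives a closed surface $S$ with
$\dim H_1(S,\ZZ/2)=2-\chi(S)=g+1-s$. Represent a basis of this space by cycles in
$Y\setminus\Sigma$. Their mod $2$ intersection matrix is invertible. By
invariance of domain the injection is an open embedding, so it preserves this
matrix. But an intersection matrix of cycles has rank $0$ in $\RR^2$, and rank at
most $1$ in $\PP^2(\RR)$.
\end{proof}

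Here is the second step of the proof.

\begin{prop}\label{mcurve}
Let $N$ be a divisor with $\ell(N)\geq3$, $m(N)=1$ and $\delta(N)<s$. Then
$\delta(N)=s-1$ and $X$ is an $M$-curve.
\end{prop}

\begin{proof}
Take a point $P$ on a component where $N$ has even degree, and put $A=N-P$. Then
$m(A)=0$ and $\ell(A)\geq2$, so Lemma \ref{pencil} applies. In particular
$\delta(N)=\delta(A)-1=s-1$. We may assume $A$ effective. Choose a basis $1,f$ of
$L(A)$ and a function $h\in L(N)\setminus L(A)$.

Let $q\in X(\CC)\setminus X(\RR)$. The support of $N$ is real, so $f$ and $h$ are
finite at $q$, and $f(q)\notin\RR$ by Lemma \ref{pencil}. Hence there are unique
real numbers $u,v$ with $h(q)=u+vf(q)$, namely
$$v=\frac{\operatorname{Im}h(q)}{\operatorname{Im}f(q)},\qquad
u=\operatorname{Re}h(q)-v\operatorname{Re}f(q).$$
They do not change when $q$ is conjugated, so they define a continuous map
$Y\to\RR^2$. Every point of $Y$ with image $(u,v)$ is a zero of the nonzero
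function $h-u-vf\in L(N)$, and so lies on the corresponding member of $|N|$. As
$m(N)=1$, there is at most one such point. The map is thus injective, and Lemma
\ref{planar} gives $s=g+1$.
\end{proof}

The same idea recovers the theorem on nets, which is not used afterwards.

\begin{thm}[{\cite[Th. 3.5]{Mo2}}]\label{nets}
No very special linear system has dimension $2$.
\end{thm}

\begin{proof}
Suppose $\dim|D|=2>m(D)$. Lemma \ref{pencil} excludes $m(D)=0$, so $m(D)=1$, and
Riemann--Roch reads $\ell(K-D)=g-\delta(D)$. We must show $\delta(D)\geq g$. If
$\delta(D)<s$, this follows from Proposition \ref{mcurve}.

Let $\delta(D)=s$. Since $2$ is even, $D$ is simple by Proposition \ref{count}.
So for $\{q,\bar q\}$ outside a finite subset $\Sigma$ of $Y$, the images of $q$
and $\bar q$ in the plane are distinct and span a real line. This defines a
continuous map from $Y\setminus\Sigma$ to the dual real projective plane, which
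is injective because $m(D)=1$. Lemma \ref{planar} gives $s\geq g$.
\end{proof}

\section{Classification of the non-simple very special divisors}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{count} contains (i). Let $r>1$. The same proposition contains
(ii), (iii), (iv) and the equality $a(X)=0$. As $s$ is even, $g$ is odd by
Proposition \ref{klein}, which completes (vii).

We know that $\deg D'=s'+r-1$, that $\delta(D')=s'\geq1$, and that $r\geq3$ is
odd. For a real point $P'$ of $X'$, the divisor $N=D'-(r-2)P'$ therefore has
$$\deg N=s'+1,\qquad \delta(N)=s'-1,\qquad \ell(N)\geq3 .$$
Proposition \ref{mcurve}, applied on $X'$, gives $s'=g'+1$. Then
$\deg D'=g'+r=g'+\dim|D'|$, so $D'$ is non-special by Riemann--Roch. It is base
point free by construction, and (v) is proved.

The divisor $D'-R'_2-\dots-R'_r$ has degree $s'$, has odd degree on every
component, and has $\ell\geq2$. Lemma \ref{pencil} on $X'$ gives (vi).

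Finally, $F=\varphi^*(P'_1+\dots+P'_{s'})$ has $\ell(F)\geq2$, and $m(F)=0$ by
Proposition \ref{count}(b). So $\dim|F|=1>m(F)$ by Lemma \ref{pencil}. Since $F$
is contained in a member of $|D|$, it is special. This proves (viii).
\end{proof}

To make the classification complete we include its converse. The argument here is
Monnier's.

\begin{prop}[{\cite[Prop. 4.7]{Mo2}}]
Let $\varphi:X\to X'$ be a double covering of an $M$-curve of genus $g'$, such
that the inverse image of each component $C'_i$ of $X'(\RR)$ consists of two
components of $X(\RR)$. Let $r$ be odd with $1\leq r\leq g-2g'-1$. For any points
$P'_i\in C'_i$ and general points $R'_2,\dots,R'_r\in C'_1$, the divisor
$\varphi^*(P'_1+\dots+P'_{g'+1}+R'_2+\dots+R'_r)$ is non-simple and very special,
of dimension $r$.
\end{prop}

\begin{proof}
Real points of $X'$ have only real preimages, so $\varphi$ is unramified over
them, and each component of $X(\RR)$ is mapped bijectively onto some $C'_i$. For
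$1\leq j\leq r$ put $D'_j=\sum_iP'_i+R'_2+\dots+R'_j$ and $D_j=\varphi^*D'_j$.
Then $m(D_j)=j-1$ for odd $j$. Riemann--Roch on the two curves gives
$\ell(D_j)\geq\ell(D'_j)\geq j+1$ and
$$\ell(K-D_j)=\ell(D_j)+g-1-2g'-2j\geq g-2g'-j>0 .$$
So each $D_j$ is special, and $\ell(D_1)=2$ by Lemma \ref{pencil}. For $j\geq2$
choose $R'_j$ outside the finite image of the base locus of $|K-D_{j-1}|$. Then
$\ell(K-D_j)<\ell(K-D_{j-1})$, that is, $\ell(D_j)\leq\ell(D_{j-1})+1$. Hence
$\ell(D_r)=\ell(D'_r)=r+1$. Thus $|D_r|=\varphi^*|D'_r|$ is non-simple, of
dimension $r>m(D_r)$.
\end{proof}

\end{document}
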